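\documentclass[journal,onecolumn,a4paper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Sc}{\Sigma_{\mathrm c}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Exact Strong Converse Asymptotics for\\ the Constant Composition Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At rates where the strong converse exponent is strictly convex, the best
constant composition code is shown to be decoded correctly with probability
$(A+o(1))\,n^{-0.5(1-E_{sc}'(R,W,p))}e^{-nE_{sc}(R,W,p)}$, with an explicit
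constant $A$, on every connected channel that is not equivalent to one with
finitely many outputs. Codes with independent random codewords attain $A$; the
meta-converse gives a strictly larger constant. For finitely many outputs, the
channels on which this order is exact are characterized, and in the nonlattice
case the constant is located within a factor of $1.13$.
\end{abstract}

\section{Introduction}
Above the capacity of a discrete memoryless channel, the probability of correct
decoding $P_c$ vanishes with the block length $n$, as Wolfowitz \cite{wolf}
showed. Arimoto \cite{ari} bounded it by $e^{-nE_{sc}(R)}$. This exponent was
proved to be exact by Omura \cite{omura} near the capacity and by Dueck and
K\"orner \cite{dk} at all rates; Joudeh and Tan \cite{jt} have recently
determined where the latter two bounds agree. For codes of composition $p$ on a
channel $W$ with an arbitrary output space, Cheng and Nakibo\u{g}lu
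\cite[Thm.~1]{cn} proved the refined strong converse
\begin{equation}\label{eq:cn}
P_c\le A_0\,n^{-\rho/2}e^{-nE_{sc}(R,W,p)},\qquad \rho=1-E_{sc}'(R,W,p)\in(0,1).
\end{equation}
They gave no matching codes. They predicted the prefactor $n^{-1/2}$ for singular
symmetric channels, and posed the problem of proving such bounds without symmetry
hypotheses.

To our knowledge, the true constant has not been determined since. For symmetric
channels, Vazquez-Vilar \emph{et al.} \cite{vv} obtained a better one from a
saddlepoint approximation of the meta-converse of \cite{ppv}. Barman and Fawzi
\cite{bf} showed that on finite channels the best $P_c$ is at least $1-e^{-1}$
times the meta-converse bound; see \cite{ef} for recent one-shot bounds in both
directions. A gap of constant order also remains in Moulin's analysis of the
fixed error regime \cite{moulin}.

Theorem~\ref{thm:exact} closes the gap above capacity. If the channel is
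connected and has no finite-valued sufficient statistic, then the best code of
composition $p$ and list size one satisfies
\begin{equation}\label{eq:intro}
P_c=\bigl(\Gamma(2-\rho)\,\kappa+o(1)\bigr)\,n^{-\rho/2}e^{-nE_{sc}(R,W,p)},
\end{equation}
where $\kappa$, given in \eqref{eq:kappa}, is the constant of the meta-converse.
Every fixed list size is covered. No symmetry or smoothness is assumed; finite
constellations on the Gaussian channel and on the discrete-time Poisson channel
are examples. Since $\Gamma(2-\rho)<1$, the converse half of \eqref{eq:intro} is
stronger than the meta-converse. It says that no code beats random coding by any
fixed factor.

Theorem~\ref{thm:rest} treats all remaining channels. There we decide when the
order in \eqref{eq:cn} is exact and prove the prefactor $n^{-1/2}$ when it is
not, but we only bracket the constant. Theorems~\ref{thm:sym} and~\ref{thm:dmc}
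remove the composition constraint. Unlike \eqref{eq:cn}, our results have no
explicit error terms at finite $n$.

The converse rests on one observation. The law of the likelihoods of the
codewords barely changes when a randomly placed output letter is replaced by a
similar one. This forces the competing codewords to be nonnegatively correlated,
which in turn permits a comparison with a Poisson process. Several ideas are
borrowed. Resampling one coordinate is familiar from Stein's method. The
resulting identities are of the Ghirlanda--Guerra type \cite{gg}, and deducing
nonnegative overlaps from such identities is Talagrand's positivity principle
\cite{tal,pan}; we have only the identities linear in the overlap, and so use a
different argument. The comparison follows Slepian's interpolation \cite{slep}.
A link between invariance and Poisson statistics was found by Ruzmaikina and
Aizenman \cite{ra} for independently moving particles. The closest optimality
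results we know are geometric: Hoehner and Kur \cite{hk} showed that random
partial coverings of a $d$-dimensional sphere are asymptotically optimal among
antipodal families of $e^{o(\sqrt d)}$ caps, and Mulgund \cite{mul} resolved the
weak simplex conjecture.

The paper is arranged as follows. Notation is fixed in \S\ref{sec:model}. The
Poisson bound is proved in \S\ref{sec:poisson}. In \S\ref{sec:aug}, the Augustin
mean is used to express $P_c$ in terms of the quantities of
\S\ref{sec:poisson}. The theorems are in \S\ref{sec:main} and open questions in
\S\ref{sec:disc}. A local limit theorem is deferred to the Appendix.

\section{Model and Notation}\label{sec:model}
A channel $W$ assigns a probability measure $W(x)$ on a measurable output space
to each input $x$, and $W^n(x_1^n)=\bigotimes_{t}W(x_t)$. An $(M,L)$ code
consists of codewords $x_m=(x_{m,1},\dots,x_{m,n})$, $1\le m\le M$, and a decoder
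returning at most $L$ messages. Its $P_c=1-P_e$ is the probability that a
uniformly chosen message is on the list.

We fix a composition $p$ and discard the inputs it does not use. Thus
$\X=\{1,\dots,k\}$ and $p>0$. The block length grows through integers for which
$np$ is integral, and $\T\subset\X^n$ is the set of words of composition $p$.
The list size $L$ and the rate $R$ are fixed, and $Me^{-nR}\to L$. The largest
$P_c$ of an $(M,L)$ code with codewords in $\T$ is denoted by $P_c^*$.

We write $a\wedge b=\min\{a,b\}$ and $\pi(g)=\sum_x\pi(x)g(x)$. Poisson and
binomial variables are denoted by $\Poi(\lambda)$ and $\Bin(N,\theta)$; their
parameters may be random. The constant $C$ may change from line to line. Neither
$C$ nor the constants in $O(\cdot)$ depend on $n$ or on the code.

\section{Likelihood Ratios, Thinning, and the Poisson Bound}\label{sec:poisson}
In this section $V$ is an arbitrary channel on $\X$; later it will be a tilted
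version of $W$. Let $X\sim p$, let $Y$ be the corresponding output of $V$, and
put
\[
q=\sum\nolimits_xp(x)V(x),\qquad \imath(x,y)=\ln\tfrac{dV(x)}{dq}(y),\qquad
\pi_y(x)=p(x)e^{\imath(x,y)}.
\]
Thus $\pi_y$ is the posterior of $X$. Writing $\imath$ for $\imath(X,Y)$, define
\[
U=(\ind{X=1},\dots,\ind{X=k-1},\imath),\quad \Sigma=\mathrm{Cov}(U),\quad
\Sc=\E\,\mathrm{Cov}(U|Y),\quad v=\E\,\mathrm{Var}(\imath|X).
\]
Since $z|\ln z|^3$ is bounded on $(0,1]$, so is $\E[|U|^3|Y]$. Throughout the
section we assume $R=\E\imath$ and $v>0$.

\begin{definition}\label{def}
The pair $(p,V)$ is
\begin{itemize}
\item \emph{finite} if $\pi_Y$ almost surely (a.s.) lies in a finite set;
\item \emph{connected} if no nonconstant function of $X$ is a.s.\ a function of $Y$;
\item \emph{singular} if $\imath=a(X)+b(Y)$ a.s.\ for some functions $a,b$;
\item \emph{lattice} if $\imath\in a(X)+h'\mathbb Z$ a.s.\ for some function $a$
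and some $h'>0$.
\end{itemize}
When $\det\Sc>0$, the \emph{span} $h$ is the largest positive number such that
$\imath\in a(X)+b(Y)+h\mathbb Z$ a.s.\ for some $a,b$. If no positive number has
this property, $h=0$. (The Appendix shows that $h$ is well defined.)
\end{definition}

The matrix $\Sc$ is invertible iff no nontrivial linear form in $U$ is a function
of $Y$, that is, iff the pair is connected and nonsingular. Similar obstructions
occur in the fixed error regime \cite{smg}.

Singular pairs are finite, because $\pi_Y$ is then determined by its support.
Lattice pairs are finite too. Indeed, each $\pi_Y(x)$ then lies in a closed set
whose nonzero points are isolated. A probability vector that agrees with another
on the support of the latter equals it. Hence the compact support of the law of
$\pi_Y$ consists of isolated points.

From now on $\mathbf Y=(Y_1,\dots,Y_n)\sim q^{\otimes n}$. For codewords in $\T$
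define the normalized likelihood ratios and their counting function by
\begin{equation}\label{eq:w}
w_m=\frac{\sqrt n}{M}\exp\sum\nolimits_t\imath(x_{m,t},Y_t),\qquad
N(s)=\#\{m:w_m>s\}.
\end{equation}
Let $\lambda_n(s)=M\,\P(w_1>s|\mathbf Y)$ when $x_1$ is uniform on $\T$ and
independent of $\mathbf Y$. When $\det\Sc>0$, let
\[
\Lambda(z)=\Bigl(\frac{\det\Sigma}{2\pi v\det\Sc}\Bigr)^{1/2}e^{-z^T\Sc^{-1}z/2},
\qquad \Xi=\Lambda(Z)\,\frac{he^{-h\Theta}}{1-e^{-h}} .
\]
Here $Z\sim\mathcal N(0,\Sigma-\Sc)$, the variable $\Theta$ is uniform on $(0,1)$
and independent of $Z$, and the last fraction is $1$ if $h=0$.

\begin{lemma}\label{lem:int}
(a) $\E N(s)\le C/s$ for all $s>0$. Consequently
$\E\sum_m(1\wedge w_m^\beta)\le C\beta/(\beta-1)$ for $\beta>1$.

(b) Let $\det\Sc>0$ and $s>0$. If the pair is nonlattice, then
$s\lambda_n(s)\to\Xi$ in distribution. In all cases
$\liminf\P(\lambda_n(s)>c)>0$ for some $c>0$.
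\end{lemma}
\begin{proof}
By the Berry--Esseen theorem, under $V^n(x_m)$ the variable $\ln w_m$ lies in
any unit interval with probability at most $C/\sqrt n$. Hence
\[
\P(w_m>s)=\tfrac{\sqrt n}{M}\,\E_{V^n(x_m)}\bigl[w_m^{-1}\ind{w_m>s}\bigr]
\le\tfrac{C}{Ms}\sum\nolimits_{j\ge0}e^{-j}.
\]
Summing over $m$ gives the first claim. Integrating it against
$\beta s^{\beta-1}$ on $(0,1)$ gives the second. Part (b) is proved in the
Appendix.
\end{proof}

\begin{lemma}[Poisson bound]\label{lem:poi}
If the pair is connected and not finite, then for every $s>0$ and every sequence
of codes with codewords in $\T$,
\[
\limsup_{n\to\infty}\E[N(s)\wedge L]\le\E[\Poi(\Xi/s)\wedge L].
\]
\end{lemma}

\begin{proof}
We fix $\beta\in(1,2]$ and write $\psi_m=1\wedge w_m^\beta$. Note that
$\psi_m\le w_m$ and $\E\sum_m\psi_m\le C$.

\emph{Step 1: A small change of the output.}
The support of the law of $\pi_Y$ is compact and infinite, so it has an
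accumulation point $\pi^*$. Let $\X^*=\{x:\pi^*(x)>0\}$. For another point $\pi$
of that support, set
\[
\eta^2=\sum_{x\in\X^*}\frac{(\pi^*(x)-\pi(x))^2}{\pi^*(x)},\qquad
\epsilon=\sum_{x\notin\X^*}\pi(x),\qquad
f=\frac{\pi^*-\pi}{\eta\,\pi^*}\ \text{ on }\X^*,
\]
and $f=0$ elsewhere. Then $\eta>0$, $\epsilon\le\eta$, $|f|\le C$, and
\begin{equation}\label{eq:f}
\pi^*(f)-\pi(f)=\eta,\qquad \eta\,\pi(f)=\epsilon-\eta^2,\qquad \pi(f^2)=1+O(\eta).
\end{equation}
The sets $A=\{y:\|\pi_y-\pi\|_\infty\le\eta^2\}$ and
$B=\{y:\|\pi_y-\pi^*\|_\infty\le\eta^2\}$ have positive $q$-measure. Take a
sequence $\pi\to\pi^*$ along which either $\epsilon>\eta^{3/2}$ throughout or
$\epsilon\le\eta^{3/2}$ throughout. As $n$ grows, let $\pi$ run through this
sequence so slowly that $\eta\to0$ while $\eta,q(A),q(B)\ge1/\ln n$ for large
$n$.

Let $T$ be uniform on $\{1,\dots,n\}$ and independent of $\mathbf Y$. For
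$S\in\{A,B\}$, form $\mathbf Y^S$ by replacing $Y_T$ with an independent sample
from $q(\cdot|S)$. A superscript $S$ means evaluation at $\mathbf Y^S$. With the
random measure $\mu_S=\frac1{nq(S)}\sum_{t:Y_t\in S}\delta_t$, we have for every
bounded $\Psi$
\begin{equation}\label{eq:palm}
\E\Psi(\mathbf Y^S,T)=\E\int\Psi(\mathbf Y,t)\,\mu_S(dt).
\end{equation}
The total mass $\|\mu_S\|$ has mean one and variance at most $(\ln n)/n$.

For each letter $x$ we claim that
\begin{equation}\label{eq:typ}
\E\sum\nolimits_m\psi_m\bigl|\mu_A\{t:x_{m,t}=x\}-\pi(x)\bigr|=O(\eta^2).
\end{equation}
Under $V^n(x_m)$, the number of $t$ with $x_{m,t}=x$ and $Y_t\in A$ is a sum of
independent indicators with mean $nq(A)\E[\pi_Y(x)|Y\in A]$. By Hoeffding's
inequality it deviates from its mean by more than $n^{2/3}$ with probability at
most $2e^{-2n^{1/3}}$. As $\psi_m\le w_m$, these deviations contribute at most
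$2\sqrt n\,e^{-2n^{1/3}}\ln n$ to \eqref{eq:typ}. The remainder is at most
$(\eta^2+n^{-1/3}\ln n)\E\sum_m\psi_m$, which proves the claim. The same argument
applies to $B$ and $\pi^*$. Therefore, if $|c_m(\mathbf Y)|\le C\psi_m$ and
$|g|\le C$, then \eqref{eq:palm} gives
\begin{equation}\label{eq:avg}
\E\sum_mc_m^Ag(x_{m,T})=\pi(g)\,\E\sum_mc_m+O(\eta^2),\qquad
\E\sum_mc_m^Bg(x_{m,T})=\pi^*(g)\,\E\sum_mc_m+O(\eta^2).
\end{equation}
In particular, the random set $\mathcal E=\{m:x_{m,T}\notin\X^*\}$ satisfies
\begin{equation}\label{eq:exc}
\E\sum\nolimits_{m\in\mathcal E}\psi_m^A=O(\epsilon+\eta^2),\qquad
\E\sum\nolimits_{m\in\mathcal E}\psi_m^B=O(\eta^2).
\end{equation}
Let $\tilde w_m=w_m^A$ for $m\in\mathcal E$ and $\tilde w_m=w_m^B$ otherwise.
Since $\pi=(1-\eta f)\pi^*$ on $\X^*$, we have, uniformly in $m$,
\begin{equation}\label{eq:move}
\tilde w_m=w_m^A\exp\bigl(\eta f(x_{m,T})+O(\eta^2)\bigr).
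\end{equation}

\emph{Step 2: A smoothed count.}
Fix $\nu\ge2$, $r>0$ and $\theta\in(0,1]$. Put
\[
u_m=\frac{\theta\,w_m^\nu}{w_m^\nu+(\theta r)^\nu},\qquad
\partial_m=w_m\frac{\partial}{\partial w_m},\qquad \dot u_m=\partial_mu_m .
\]
Then $u_m\le C\psi_m$, $0\le\dot u_m\le\nu u_m$, and
$|\partial_m\dot u_m|\le\nu^2u_m$. Given $w$, let $K$ be a sum of independent
Bernoulli variables with means $u_m$. Let $K_{m_1\dots m_i}$ be this sum with the
indicated terms left out. The function $F(w)=\E[K\wedge L|w]$ is affine in each
$u_m$, and for $j\ne m$
\[
D_m:=\frac{\partial F}{\partial u_m}=\P(K_m<L|w),\qquad
D_{mj}:=-\frac{\partial D_m}{\partial u_j}=\P(K_{mj}=L-1|w)\ge0 .
\]
The mixed derivative of $F$ in distinct $u_{m_1},\dots,u_{m_i}$ is at most
$2^i\P(K_{m_1\dots m_i}<L|w)$ in absolute value. Moreover,
\begin{equation}\label{eq:fact}
\sum_{\text{distinct}}u_{m_1}\cdots u_{m_i}\P(K_{m_1\dots m_i}<L|w)
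=\E\bigl[K(K-1)\cdots(K-i+1)\ind{K<L+i}\big|w\bigr]\le(L+i)^i .
\end{equation}
Thus $\sum_j|\partial_jF|$, $\sum_{j,l}|\partial_j\partial_lF|$ and
$\sum_j|\partial_jD_m|$ are all at most $C$. Steps 3--5 will establish
\begin{equation}\label{eq:key}
\liminf_{n\to\infty}\E\sum\nolimits_m(\dot u_m-u_m)D_m\ge0 .
\end{equation}

\emph{Step 3: Proof of \eqref{eq:key} when $\epsilon>\eta^{3/2}$.}
By \eqref{eq:palm} and the variance bound for $\|\mu_S\|$, both $\E F(w^A)$ and
$\E F(w^B)$ equal $\E F(w)+O(\eta^2)$. Taylor's formula in the variables
$\ln w_m$, together with \eqref{eq:move}, \eqref{eq:avg} and \eqref{eq:f}, then
gives
\begin{equation}\label{eq:c1}
\E F(\tilde w)-\E F(w^B)=\epsilon\,\E\sum\nolimits_m\dot u_mD_m+O(\eta^2).
\end{equation}
Let $\bar w$ be $\tilde w$ with the coordinates in $\mathcal E$ set to zero. By
\eqref{eq:exc}, $\E F(w^B)-\E F(\bar w)=O(\eta^2)$. Set these coordinates of
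$\tilde w$ to zero one at a time. Each $D_m$ can only increase in the process, so
\[
F(\tilde w)-F(\bar w)\ge\sum\nolimits_{m\in\mathcal E}u_m^AD_m(\tilde w)
\ge\sum\nolimits_{m\in\mathcal E}u_m^A(D_m^A-C\eta).
\]
By \eqref{eq:avg} and \eqref{eq:exc}, the right side has mean
$\epsilon\,\E\sum_mu_mD_m+O(\eta^2)$. Comparing with \eqref{eq:c1} and dividing
by $\epsilon$ proves \eqref{eq:key}.

\emph{Step 4: Integration by parts when $\epsilon\le\eta^{3/2}$.}
Define the overlaps
\[
Q_{mj}=\int f(x_{m,t})f(x_{j,t})\,\mu_A(dt).
\]
The matrix $Q$ is positive semidefinite and $|Q_{mj}|\le C\|\mu_A\|$. By
\eqref{eq:typ} and \eqref{eq:f},
\begin{equation}\label{eq:diag}
\E\sum\nolimits_m\psi_m|Q_{mm}-1|\to0 .
\end{equation}
Consider functions $H_m(w,Q)$ that are continuous in $w\in[0,\infty)^M$ and
smooth in its nonzero coordinates. Call them \emph{admissible} if, for all
arguments,
\begin{gather*}
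|H_j|+\sum_m|\partial_jH_m|\le C\psi_j,\qquad
\sum_m|H_m|+\sum_{m,j}|\partial_jH_m|+\sum_{m,j,l}|\partial_j\partial_lH_m|\le C,\\
\sum_m|H_m(w,Q)-H_m(w,Q')|\le C\max_{i,j}|Q_{ij}-Q'_{ij}| .
\end{gather*}
We claim that every admissible family satisfies
\begin{equation}\label{eq:ibp}
\E\sum\nolimits_mH_m=\E\sum\nolimits_{m,j}Q_{mj}\,\partial_jH_m+o(1).
\end{equation}
To see this, we evaluate
\[
\Delta=\E\sum\nolimits_mf(x_{m,T})\bigl[H_m(w^B,Q^B)-H_m(w^A,Q^A)\bigr]
\]
in two ways. First, \eqref{eq:avg} and \eqref{eq:f} give
$\Delta=\eta\,\E\sum_mH_m+O(\eta^2)$.

Second, replacing $Q^B$ by $Q^A$ changes $\Delta$ by $O((\ln n)/n)$. Setting one
coordinate $w_j$ to zero changes the vector $(H_m)$ by at most $C\psi_j$ in
$\ell^1$: integrate the first admissibility bound if $w_j\le1$, and use the
second otherwise. Passing through $\bar w$ and using \eqref{eq:exc}, we may thus
replace $w^B$ by $\tilde w$ at a cost of $O(\eta^{3/2})$. Taylor's formula,
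\eqref{eq:move} and \eqref{eq:palm} now give
\[
\Delta=\eta\,\E\sum_{m,j}f(x_{m,T})f(x_{j,T})(\partial_jH_m)^A+O(\eta^{3/2})
=\eta\,\E\sum_{m,j}Q_{mj}\partial_jH_m+O(\eta^{3/2}).
\]
Dividing by $\eta$ proves \eqref{eq:ibp}.

\emph{Step 5: Nonnegativity of the overlaps, and \eqref{eq:key} when
$\epsilon\le\eta^{3/2}$.}
Let $\gamma=1-1/\beta$, $\Omega=1+\sum_mw_m^\beta$ and $G_m=w_m^\beta/\Omega$.
Then
\[
G_m\le\psi_m,\qquad G:=\sum\nolimits_mG_m\le1,\qquad
\partial_jG_m=\beta G_m(\ind{j=m}-G_j).
\]
Let $\chi:\mathbb R\to[0,1]$ be Lipschitz, equal to $1$ on $(-\infty,-4\gamma]$
and to $0$ on $[-3\gamma,\infty)$. Write
\[
\langle\Psi\rangle=\E\sum_{i,j}G_iG_j\chi(Q_{ij})\Psi_{ij},\qquad
Q_{i\bullet}=\sum_lG_lQ_{il},\qquad
Q_{\bullet\bullet}=\sum_{m,l}G_mG_lQ_{ml}\ge0 .
\]
The formula for $\partial_jG_m$ shows that the two families
\[
H_i=G_i\sum\nolimits_jG_j\chi(Q_{ij}),\qquad
H_m=G_m\sum\nolimits_{i,j}G_iG_j\chi(Q_{ij})
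\]
satisfy $\sum_m|\partial_lH_m|\le6\beta G_l$ and
$\sum_{m,j,l}|\partial_j\partial_lH_m|\le48\beta^2$. Hence they are admissible.
It also shows that
\begin{align*}
\sum\nolimits_lQ_{il}\partial_l(G_iG_j)&=\beta G_iG_j(Q_{ii}+Q_{ij}-2Q_{i\bullet}),\\
\sum\nolimits_lQ_{ml}\partial_l(G_mG_iG_j)&=\beta G_mG_iG_j(Q_{mm}+Q_{mi}+Q_{mj}-3Q_{m\bullet}).
\end{align*}
Applying \eqref{eq:ibp} and \eqref{eq:diag} to the two families, and using the
symmetry in $i$ and $j$, we obtain
\[
2\langle Q_{i\bullet}\rangle=\langle\gamma+Q_{ij}\rangle+o(1),\qquad
3\langle Q_{\bullet\bullet}\rangle=\gamma\langle G\rangle+2\langle Q_{i\bullet}\rangle+o(1).
\]
Since $Q_{ij}\le-3\gamma$ wherever $\chi(Q_{ij})\neq0$, it follows that
\[
0\le3\langle Q_{\bullet\bullet}\rangle\le\langle2\gamma+Q_{ij}\rangle+o(1)
\le-\gamma\langle1\rangle+o(1).
\]
Hence $\langle1\rangle\to0$. The variables $\Omega$ are tight by
Lemma~\ref{lem:int}(a), because $\Omega\le1+t^\beta\sum_m\psi_m$ on
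$\{N(t)=0\}$ for $t\ge1$. Therefore
\begin{equation}\label{eq:pos}
\sum\nolimits_{i,j}w_i^\beta w_j^\beta\ind{Q_{ij}<-4\gamma}\to0
\quad\text{in probability.}
\end{equation}

The family $H_m=u_mD_m$ is admissible by \eqref{eq:fact}. For it,
\eqref{eq:ibp} and \eqref{eq:diag} read
\[
\E\sum\nolimits_m(\dot u_m-u_m)D_m=\E\sum\nolimits_{m\ne j}Q_{mj}\,u_m\dot u_jD_{mj}+o(1).
\]
The weights $u_m\dot u_jD_{mj}$ are nonnegative and their sum is at most
$\nu(L+2)^2$. By \eqref{eq:pos}, the total weight of the pairs with
$Q_{mj}<-4\gamma$ tends to zero in probability, and hence in $\mathcal L^2$. As
$\max|Q_{mj}|$ is bounded in $\mathcal L^2$, these pairs contribute $o(1)$. The
other pairs contribute at least $-4\gamma\nu(L+2)^2$. The left side does not
depend on $\beta$, so letting $\beta\downarrow1$ after $n\to\infty$ proves
\eqref{eq:key}.

\emph{Step 6: Thinning.}
Write $F_\theta$ for $F$. Since
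$\theta\,\partial u_m/\partial\theta=u_m-\dot u_m$,
\[
\theta\,\tfrac{d}{d\theta}\E F_\theta=-\E\sum\nolimits_m(\dot u_m-u_m)D_m .
\]
By \eqref{eq:fact}, this is bounded uniformly in $n$ and $\theta$. So
\eqref{eq:key} and Fatou's lemma give $\limsup_n(\E F_1-\E F_\theta)\le0$ for
each $\theta\in(0,1)$.

Take $0<s'<s$, $r=\sqrt{ss'}$ and $\tau=\sqrt{s'/s}$. In $F_1$ we have
$u_m\ge1-\tau^\nu$ whenever $w_m>s$. In $F_\theta$ we have $u_m\le\theta$
always, and $u_m\le\tau^\nu(w_m/(\theta s'))^2$ whenever $w_m\le\theta s'$. Since
$0\le D_m\le1$, Lemma~\ref{lem:int}(a) yields
\[
\E[N(s)\wedge L]\le\E[\Bin(N(\theta s'),\theta)\wedge L]+C\tau^\nu+o(1),
\]
where $C$ does not depend on $\nu$. With $\theta'=-\ln(1-\theta)$, the variable
$\Bin(N,\theta)$ is stochastically smaller than $\Poi(\theta'N)$.

Now apply one uniformly random permutation of the coordinates to all codewords.
The law of $(w_m)$ is unchanged, and each codeword becomes uniform on $\T$. Thus
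$\E[N(\theta s')|\mathbf Y]=\lambda_n(\theta s')$. The function
$\lambda\mapsto\E[\Poi(\lambda)\wedge L]$ is bounded, continuous and concave. Our
pair is nonsingular and nonlattice because it is not finite. Jensen's inequality
given $\mathbf Y$ and Lemma~\ref{lem:int}(b) therefore imply
\[
\limsup_{n\to\infty}\E[N(s)\wedge L]\le
\E\Bigl[\Poi\Bigl(\frac{\theta'\,\Xi}{\theta s'}\Bigr)\wedge L\Bigr]+C\tau^\nu .
\]
Let $\nu\to\infty$, then $\theta\downarrow0$, and finally $s'\uparrow s$.
\end{proof}

\section{Augustin Mean, Tilted Channel, and the Probability of Correct Decoding}
\label{sec:aug}
For $\alpha>1$, let
$D_\alpha(w\|q)=\frac1{\alpha-1}\ln\int(\frac{dw}{dq})^\alpha dq$ if $w\ll q$,
and $D_\alpha(w\|q)=\infty$ otherwise. The Augustin information and the strong
converse exponent are
\[
I_\alpha(p;W)=\inf_q\sum\nolimits_xp(x)D_\alpha(W(x)\|q),\qquad
E_{sc}(R,W,p)=\sup_{\alpha>1}\tfrac{\alpha-1}{\alpha}\bigl(R-I_\alpha(p;W)\bigr).
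\]
The mutual information is denoted by $I_1$. We use the following facts from
\cite{nak} and \cite[\S IV]{cn}. The infimum is finite and has a unique
minimizer $q_\alpha$, the Augustin mean. The tilted channel $V_\alpha$, defined by
\begin{equation}\label{eq:tilt}
\frac{dV_\alpha(x)}{dq_\alpha}
=e^{(1-\alpha)D_\alpha(W(x)\|q_\alpha)}\Bigl(\frac{dW(x)}{dq_\alpha}\Bigr)^\alpha,
\end{equation}
satisfies $\sum_xp(x)V_\alpha(x)=q_\alpha$. Suppose that
\begin{equation}\label{eq:range}
I_1(p;W)<R<\lim\nolimits_{\alpha\to\infty}I_1(p;V_\alpha),
\end{equation}
which is the hypothesis of \cite[Thm.~1]{cn}. Then exactly one $\alpha>1$ solves
$I_1(p;V_\alpha)=R$. With $\rho=1/\alpha$, it satisfies
$E_{sc}=(1-\rho)(R-I_\alpha(p;W))$ and $E'_{sc}=1-\rho$.

We apply \S\ref{sec:poisson} to $V=V_\alpha$ for this $\alpha$. We have $v>0$:
otherwise each $dW(x)/dq_\alpha$ takes a single positive value, so that $V=W$,
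contrary to \eqref{eq:range}. By \eqref{eq:tilt}, $\pi_y$ and the likelihood
vector $(\frac{dW(x)}{dq_\alpha}(y))_x$, taken up to scale, determine each other.
Hence $(p,V)$ is finite, or connected, iff $(p,W)$ is.

The best decoder lists $L$ messages of largest likelihood. By \eqref{eq:w} and
\eqref{eq:tilt}, the density of $W^n(x_m)$ with respect to $q^{\otimes n}$ is
$e^{n(1-\rho)I_\alpha(p;W)}(Mw_m/\sqrt n)^\rho$. The sum of the $L$ largest
$w_m^\rho$ is $\int_0^\infty(N(s)\wedge L)\rho s^{\rho-1}ds$. Thus, under the
best decoder,
\begin{equation}\label{eq:pc}
n^{\rho/2}e^{nE_{sc}}P_c
=(Me^{-nR})^{\rho-1}\int_0^\infty\E[N(s)\wedge L]\,\rho s^{\rho-1}ds .
\end{equation}

Two constants will appear. The first is $\kappa=\E[\Xi^\rho]/(1-\rho)$. A
Gaussian integral gives
\begin{equation}\label{eq:kappa}
\kappa=\frac{J(h)}{(1-\rho)(2\pi v)^{\rho/2}}
\left[\frac{(\det\Sigma)^\rho(\det\Sc)^{1-\rho}}{\det(\rho\Sigma+(1-\rho)\Sc)}\right]^{1/2},
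\qquad J(h)=\Bigl(\frac h{1-e^{-h}}\Bigr)^{\rho}\,\frac{1-e^{-\rho h}}{\rho h},
\end{equation}
with $J(0)=1$. The second is
\[
c_L=\frac{\Gamma(L+1-\rho)}{L^{1-\rho}\,\Gamma(L)} .
\]
This is the moment of order $1-\rho$ of the average of $L$ independent standard
exponential variables. By concavity, $0.885<\Gamma(2-\rho)=c_1\le c_L<1$.

\section{The Exact Strong Converse}\label{sec:main}
\begin{theorem}\label{thm:exact}
Let $W$, $p$ and $R$ satisfy \eqref{eq:range}, and let $(p,W)$ be connected and
not finite. Then for every list size $L$,
\[
P_c^*=\bigl(c_L\kappa+o(1)\bigr)\,n^{-\rho/2}e^{-nE_{sc}(R,W,p)} .
\]
The average of $P_c$ over codes with independent codewords uniform on $\T$ has
the same asymptotics.
\end{theorem}

\begin{theorem}\label{thm:rest}
Let $W$, $p$ and $R$ satisfy \eqref{eq:range}, and put
$A_n=n^{\rho/2}e^{nE_{sc}(R,W,p)}P_c^*$.

(a) If $\det\Sc>0$, then $0<\liminf A_n\le\limsup A_n<\infty$. If moreover
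$(p,V)$ is nonlattice, then $c_L\kappa\le\liminf A_n\le\limsup A_n\le\kappa$.

(b) If $\det\Sc=0$, then $P_c^*\le Cn^{-1/2}e^{-nE_{sc}(R,W,p)}$.
\end{theorem}

\begin{theorem}\label{thm:sym}
Let a finite group act transitively on $\X$ and measurably on the outputs, so
that $W(gx)$ is the image of $W(x)$ under $g$. Let $p$ be uniform. Then
Theorems~\ref{thm:exact} and~\ref{thm:rest} hold for the best of \emph{all}
$(M,L)$ codes, along all $n$, with these changes: $\T=\X^n$, $U=\imath$, the
functions $a$ in Definition~\ref{def} are constant, and connectedness is not
required.
\end{theorem}

\begin{theorem}\label{thm:dmc}
Let $W$ be any channel with finite input and output sets. Let $\alpha>1$ and
$R>C_\alpha:=\min_q\max_xD_\alpha(W(x)\|q)$. Then every $(M,L)$ code with
$M\ge Le^{nR}$ satisfies
\[
P_c\le Cn^{-1/(2\alpha)}e^{-n\frac{\alpha-1}{\alpha}(R-C_\alpha)}.
\]
\end{theorem}

Thus the order in \eqref{eq:cn} is exact iff $\det\Sc>0$. Theorem~\ref{thm:sym}
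gives the exact asymptotics of unrestricted codes on, for instance, the
binary-input Gaussian channel, where $h=0$. Theorem~\ref{thm:dmc} gives a refined
strong converse without any symmetry whenever Arimoto's exponent
$\sup_{\alpha>1}\frac{\alpha-1}{\alpha}(R-C_\alpha)$ is positive and attained.

\begin{remark}
The variance $a_2$ of \cite{cn} is $v/\alpha^2$, so the constant there satisfies
$A_0\ge2e^{\alpha-\rho}(1-\rho)^{-\rho}(2\pi v)^{-\rho/2}$. Since
$\E\Xi=(2\pi v)^{-1/2}$, Jensen's inequality gives
$\kappa\le(1-\rho)^{-1}(2\pi v)^{-\rho/2}$. Hence
$A_0\ge1.38\,e^{\alpha-1/\alpha}\kappa$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $S_l$ be the $l$th arrival time of a unit rate Poisson process. For $\xi>0$,
\begin{equation}\label{eq:gam}
\int_0^\infty\E[\Poi(\xi/s)\wedge L]\rho s^{\rho-1}ds
=\sum_{l=1}^L\E\bigl[(\xi/S_l)^\rho\bigr]
=\xi^\rho\sum_{l=1}^L\frac{\Gamma(l-\rho)}{\Gamma(l)}
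=\frac{c_LL^{1-\rho}\xi^\rho}{1-\rho}.
\end{equation}
By Lemma~\ref{lem:int}(a), the integrand in \eqref{eq:pc} is dominated by the
integrable function $(L\wedge\frac Cs)\rho s^{\rho-1}$. Apply Lemma~\ref{lem:poi}
to a sequence of optimal codes. Fatou's lemma and \eqref{eq:gam} then give
$\limsup A_n\le c_L\kappa$.

For independent codewords uniform on $\T$, the law of $N(s)$ given $\mathbf Y$ is
$\Bin(M,\lambda_n(s)/M)$. By Lemma~\ref{lem:int}(b), $N(s)$ converges in
distribution to $\Poi(\Xi/s)$. By dominated convergence and \eqref{eq:gam}, the
ensemble average of \eqref{eq:pc} tends to $c_L\kappa$. Hence
$\liminf A_n\ge c_L\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rest}]
(a) The domination above bounds $A_n$. For independent codewords,
Lemma~\ref{lem:int}(b) gives $\liminf\P(N(s)\ge1)>0$ for each $s$. So
$\liminf A_n>0$ by Fatou's lemma. In the nonlattice case the preceding proof of
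$\liminf A_n\ge c_L\kappa$ applies unchanged.

For the upper bound, permute the coordinates at random as in Step~6. Jensen's
inequality gives $\E[N(s)\wedge L]\le\E[\lambda_n(s)\wedge L]$. Inserted in
\eqref{eq:pc}, this is the linear programming form of the meta-converse,
cf.~\cite{bf}. Now use Lemma~\ref{lem:int}(b), dominated convergence, and
$\int_0^\infty(\frac\xi s\wedge L)\rho s^{\rho-1}ds=L^{1-\rho}\xi^\rho/(1-\rho)$.

(b) It suffices to show that
\begin{equation}\label{eq:deg}
\E[N(s)\wedge L]\le Cn^{-1/2}\bigl(1+\ln(\sqrt n/s)\bigr)\qquad(0<s\le\sqrt n).
\end{equation}
Indeed, with the bound $C/s$ for larger $s$, the integral in \eqref{eq:pc} is
then $O(n^{(\rho-1)/2})$.

If the pair is not connected, then $\ind{X\in\X_1}=\ind{Y\in\mathcal Y_1}$ a.s.\
for some sets with $0<p(\X_1)<1$. All $w_m$ vanish unless exactly $np(\X_1)$ of
the $Y_t$ lie in $\mathcal Y_1$. This event has probability $O(n^{-1/2})$, which
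gives \eqref{eq:deg}.

If the pair is singular, every nonzero $w_m$ equals
$w^*=\frac{\sqrt n}M\exp(np(a)+\sum_tb(Y_t))$. The variable $b(Y)$ takes finitely
many values, and it is nonconstant because $v>0$. We have
$\E[N(s)\wedge L]\le L\,\P(s<w^*\le\sqrt n)+\E N(\sqrt n)$. So \eqref{eq:deg}
follows from the Berry--Esseen theorem and Lemma~\ref{lem:int}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The Augustin mean is invariant under the group because it is unique. So neither
$D_\alpha(W(x)\|q)$ nor the law of $\imath(x,\cdot)$ under $V(x)$ depends on $x$.
Hence $\Sigma=v$, and \eqref{eq:pc} and Lemma~\ref{lem:int}(a) hold for all
codes.

In place of the random permutation, apply a uniform group element $g_t$ to the
$t$th letter of every codeword, independently over $t$. The law of $(w_m)$ is
unchanged, and each codeword becomes uniform on $\X^n$. Carry out the proof of
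Lemma~\ref{lem:poi} for this randomized code, with expectations including the
$g_t$. Apart from Lemma~\ref{lem:int}, Steps 1--5 used the composition only in
\eqref{eq:typ}. The count there is now a sum of $n$ i.i.d.\ indicators with the
same mean, so \eqref{eq:typ} still holds. The Appendix applies with $k$ replaced
by $1$, $p^{\otimes n}(\T)=1$ and $\det\Sigma=v$. Finally, $\Sc=0$ now means
$\imath=b(Y)$, which is the singular case above. The remaining arguments are
unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dmc}]
Let $q$ attain $C_\alpha$ and put $\rho=1/\alpha$. Define $V$ by \eqref{eq:tilt}
with this $q$, let $\imath=\ln\frac{dV}{dq}$, and define $w_m$ by \eqref{eq:w}.
The computation leading to \eqref{eq:pc} gives
\[
P_c\le M^{\rho-1}e^{n(1-\rho)C_\alpha}n^{-\rho/2}
\Bigl(L+\int_1^\infty\E N(s)\,\rho s^{\rho-1}ds\Bigr).
\]
Call $x$ flat if $\imath(x,\cdot)$ is $V(x)$-a.s.\ constant. For such a letter
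$V(x)=W(x)$, and the constant is $D_\alpha(W(x)\|q)\le C_\alpha$. Choose
$\delta>0$ with $C_\alpha+\delta\max\imath<R$. For large $n$, a codeword with at
most $\delta n$ letters that are not flat has $w_m\le1$. For any other codeword,
the variance of $\ln w_m$ under $V^n(x_m)$ is at least $n/C$, so the proof of
Lemma~\ref{lem:int}(a) applies. Thus $\E N(s)\le C/s$ for $s\ge1$, and the
integral is bounded. Small $n$ are absorbed into $C$.
\end{proof}

\section{Discussion}\label{sec:disc}
The converse in Theorem~\ref{thm:exact} needs output letters whose posteriors are
distinct but arbitrarily close. A channel with finitely many outputs has none. A
change of one output letter then moves the log-likelihoods by amounts that do not
vanish, and pairwise overlaps no longer control its effect. We expect $c_L\kappa$
to be the true constant for all nonlattice pairs with $\det\Sc>0$, but we have
not proved this. For lattice pairs with $\det\Sc>0$, such as the binary symmetric
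channel with uniform $p$, we have determined only the order. We have not refined
\cite[Thm.~2]{cn}, which concerns the rates above the range \eqref{eq:range}.

Steps 1--5 use little about the operating point beyond Lemma~\ref{lem:int}(a). It
is natural to ask whether they can also close the gap in \cite{moulin}, or remove
the restrictions in the covering theorem of \cite{hk}.

\appendices
\section{A Conditional Local Limit Theorem for Lemma~\ref{lem:int}}
Conditioning on the output in this way is customary in exact analyses of random
coding; see \cite{honda}.

\begin{proof}[Proof of Lemma~\ref{lem:int}(b)]
Given $\mathbf Y$, draw independent $X_t\sim\pi_{Y_t}$, and let $w$ be the value
of \eqref{eq:w} for the word $X_1^n$. Define the positive linear functional
\[
\mathcal L_n(g)=\frac{\sqrt n}{p^{\otimes n}(\T)}\,
\E\bigl[\ind{X_1^n\in\T}\,g(\ln(w/s))\big|\mathbf Y\bigr].
\]
A change of measure shows that $s\lambda_n(s)=\mathcal L_n(g_0)$ for
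$g_0(z)=e^{-z}\ind{z>0}$. Put
\[
\phi_y(\omega)=\E[e^{\ii\langle\omega,U-\E U\rangle}|Y=y],\qquad
\Phi_n(\omega)=e^{\ii\omega_kd_n}\prod\nolimits_t\phi_{Y_t}(\omega),\qquad
Z_n=\tfrac1{\sqrt n}\sum\nolimits_t(\E[U|Y=Y_t]-\E U),
\]
where $d_n=nR+\ln\frac{\sqrt n}{Ms}=O(\ln n)$. Since $np$ is integral, $\Phi_n$
is a function on $\mathbb G=(\mathbb R/2\pi\mathbb Z)^{k-1}\times\mathbb R$.
Suppose first that $g$ is continuous and integrable, and that
$\hat g(t)=\int g(z)e^{-\ii tz}dz$ has compact support. Fourier inversion gives
\begin{equation}\label{eq:inv}
\mathcal L_n(g)=\frac{\sqrt n}{(2\pi)^kp^{\otimes n}(\T)}
\int_{\mathbb G}\hat g(\omega_k)\Phi_n(\omega)\,d\omega .
\end{equation}
Taking a Schur complement gives $\det\Sigma=v\prod_xp(x)$. So by Stirling's
formula, $p^{\otimes n}(\T)\sim(2\pi n)^{(1-k)/2}(v/\det\Sigma)^{1/2}$.

Let $\mathcal D=\{\omega\in\mathbb G:\E|\phi_Y(\omega)|=1\}$. This is the set of
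$\omega$ for which $e^{\ii\langle\omega,U\rangle}$ is a.s.\ a function of $Y$,
and so it is a closed subgroup. The conditional third moments are bounded and
$\Sc$ is invertible. Hence, near $0$,
\begin{equation}\label{eq:dom}
\E|\phi_Y(\omega)|\le\tfrac12\E\bigl[1+|\phi_Y(\omega)|^2\bigr]
\le1-\tfrac12\omega^T\Sc\omega+C|\omega|^3\le e^{-|\omega|^2/C}.
\end{equation}
Thus $\mathcal D$ is discrete. The map $\omega\mapsto\omega_k$ is injective on
$\mathcal D$ by connectedness, and its image is discrete because the torus is
compact. So either $\mathcal D=\{0\}$ and $h=0$, or
$\mathcal D=\mathbb Z\omega^0$ with $\omega^0_k=2\pi/h$. In the second case write
$\Phi_n(\omega^0)=e^{2\pi\ii\Theta_n}$. Then
$\Phi_n(\omega+j\omega^0)=e^{2\pi\ii j\Theta_n}\Phi_n(\omega)$ a.s.

On compact sets disjoint from $\mathcal D$, the quantity
$\E|\Phi_n|=(\E|\phi_Y|)^n$ is uniformly exponentially small. For fixed $\zeta$,
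Taylor's formula and the law of large numbers give
\[
\Phi_n(\zeta/\sqrt n)-e^{\ii\langle\zeta,Z_n\rangle-\zeta^T\Sc\zeta/2}\to0
\quad\text{in probability.}
\]
Substitute $\omega=j\omega^0+\zeta/\sqrt n$ in \eqref{eq:inv} near each of the
finitely many relevant points of $\mathcal D$. Dominated convergence, justified
by \eqref{eq:dom}, yields
\begin{equation}\label{eq:llt}
\E\bigl|\mathcal L_n(g)-\Lambda(Z_n)g^\#(\Theta_n)\bigr|\to0,\qquad
g^\#(\vartheta)=\sum\nolimits_j\hat g(2\pi j/h)e^{2\pi\ii j\vartheta}.
\end{equation}
For $h=0$ we read $g^\#=\int g$. For $h>0$, Poisson summation gives
$g^\#(\vartheta)=h\sum_lg(h(\vartheta+l))$ for almost every $\vartheta$. Defining
$g_0^\#$ by these last two formulas, we have $\Xi=\Lambda(Z)g_0^\#(\Theta)$.

By the central limit theorem, $Z_n\to Z$ in distribution. If $h>0$ and the pair
is nonlattice, then $|\E\phi_Y(j\omega^0)|<1$ for $j\ne0$. It follows that
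$\E e^{\ii\langle\zeta,Z_n\rangle+2\pi\ii j\Theta_n}\to0$, since its modulus is
the $n$th power of a number tending to $|\E\phi_Y(j\omega^0)|$. Hence
$(Z_n,\Theta_n)\to(Z,\Theta)$ in distribution, with $\Theta_n$ taken modulo one.

We now use a theorem of Graham and Vaaler \cite{gv}. For each $\ell>0$ there are
continuous integrable functions $g_-\le g_0\le g_+$ whose Fourier transforms
vanish outside $(-2\pi/\ell,2\pi/\ell)$, with $\int g_-=\ell/(e^\ell-1)$ and
$\int g_+=\ell+\int g_-$.

In the nonlattice case, and whenever $h=0$, \eqref{eq:llt} shows that
$\mathcal L_n(g_\pm)\to\Lambda(Z)g_\pm^\#(\Theta)$ in distribution. These limits
enclose $\Xi$, and their difference has mean $\ell\,\E\Lambda(Z)$. Since
$\mathcal L_n(g_-)\le s\lambda_n(s)\le\mathcal L_n(g_+)$, letting
$\ell\downarrow0$ proves $s\lambda_n(s)\to\Xi$ in distribution. For any pair with
$h>0$, take $\ell=h$. Then $g_-^\#$ is the positive constant $h/(e^h-1)$, and the
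last assertion of the lemma follows from \eqref{eq:llt}.
\end{proof}

\end{document}
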